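\documentclass[11pt]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EMPH}[1]{\textbf{\emph{#1}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Short}{X_{\mathrm{short}}}

\title{Shortening and Morphing Long Geodesics on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that any two isotopic embeddings of a simple planar graph on the sphere, whose edges are great-circular arcs of \emph{arbitrary} length, are connected by a continuous family of such embeddings. This answers a question of Erickson and Howard [SoCG 2025], who settled the case of $K_4$, and it removes the restriction to shortest paths from a theorem of Cairns [\emph{Ann.\ Math.}\ 1944]. More strongly, we show that the space of all geodesic embeddings of any simple planar graph is homotopy equivalent to its subspace of shortest-path embeddings. The proof is constructive. An embedding with $k$ long edges can be made short by $k$ longitudinal morphs, each obtained from one linear system, and $k/2$ may be necessary. If two isotopic embeddings each have a long edge, we compute a morph between them with an optimal $O(n)$ steps in polynomial time. Our main tool is a balance law that governs how the faces of a triangulation can be stretched along longitudes. The same law shows that a shortest-path triangulation is sinkable if and only if an explicit nonnegative matrix has spectral radius less than~$1$. As consequences, we confirm four conjectures of Erickson and Howard about sinkability and refute a fifth.
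\end{abstract}

\section{Introduction}

An embedding of a graph on a surface is \emph{geodesic} if every edge is drawn as a geodesic arc, and a \emph{morph} is a continuous family of geodesic embeddings. The basic question about morphs is whether geometry adds any obstruction to topology. If two geodesic embeddings are isotopic, is there a morph between them?

In the plane, the answer is yes, by theorems of Cairns \cite{cairns-plane} for triangulations and Thomassen \cite{thomassen} for arbitrary graphs. Morphs can be computed by interpolating barycentric weights \cite{fg}, or as sequences of $O(n)$ steps in which all vertices move along parallel lines \cite{alamdari}. Similar results hold for triangulations, and more generally for suitably 3-connected graphs, on flat tori \cite{celp} and on negatively curved surfaces \cite{lwz,luoluo}. None of these results requires the edges to be shortest paths. In nonpositive curvature, each homotopy class of paths contains exactly one geodesic, so long edges cause no special trouble.

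\subsection{What About Long Edges?}

On the sphere, the morphing theorems we know of all assume that every edge is shorter than a semicircle. Under this assumption, Cairns \cite{cairns-sphere} proved that isomorphic triangulations are connected by a morph. Awartani and Henderson \cite{ah} and Kobourov and Landis \cite{kl} morphed special triangulations by sliding their vertices along longitudes into the southern hemisphere. Erickson and Howard \cite{eh} studied this operation systematically and named it \emph{sinking}. Cairns also conjectured that the space of shortest-path triangulations of a given type has the homotopy type of $SO(3)$; see also Connelly, Henderson, Ho, and Starbird \cite{chhs}. Cerf \cite{cerf26} has recently posted a proof.

Erickson and Howard end their paper by asking about \emph{long geodesic embeddings}, in which edges may be longer than a semicircle. They report a proof that morphs exist for $K_4$, and they ask whether morphs exist for all planar graphs and whether they can be found efficiently.

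Long edges are hard to get rid of. An edge can become short only by passing through a position where its endpoints are antipodal, and in that position the endpoints do not determine the edge. Each triangle that rests on an edge longer than $\pi$ has a reflex corner. Moreover, a longitudinal morph with generic poles cannot turn even one long edge into a short one.

\subsection{Simple Examples}
\label{SS:examples}

An embedding can have many long edges. For each angle $\phi$, consider the semicircle with endpoints $\pm(\cos\phi,\sin\phi,1)/\sqrt2$ and midpoint $(-\sin\phi,\cos\phi,0)$. These semicircles are pairwise disjoint; they project centrally to tangent rays of a circle, all turning the same way. Any $k$ of them can be extended slightly, giving $k$ disjoint edges longer than $\pi$. Panina \cite{panina} studied such arrangements of semicircles and showed that they fall into several isotopy types.

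There are also real obstructions to morphing, as soon as we allow parallel edges. Consider the multigraph made of two disjoint 2-cycles. It has a geodesic embedding, obtained by thickening two disjoint semicircles into thin lunes. A geodesic 2-cycle either is a great circle or has antipodal vertices, so it meets every great circle. Thus, in any geodesic embedding, \emph{both} cycles have antipodal vertices. The great circle through an edge of the first cycle then contains no vertex of the second, since otherwise that edge would contain the vertex or its antipode. So no morph can move a vertex of the second cycle across this circle. But an isotopy can give the second cycle a half turn and exchange its two vertices.

\subsection{Our Results}

We prove that no such obstruction exists for simple graphs. \emph{Any two isotopic geodesic embeddings of a simple planar graph on the sphere are connected by a morph} (Theorem~\ref{T:morph}). In fact, long edges add no topology at all. \emph{The space of all geodesic embeddings is homotopy equivalent to the subspace in which every edge is a shortest path} (Theorem~\ref{T:homotopy}). Neither result assumes connectivity or general position.

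In Section~\ref{S:background}, we introduce our main tool. Stretch each triangle along longitudes by its own factor, and stack the triangles up again. The edges remain geodesics provided the factors satisfy one linear equation at each vertex.

In Section~\ref{S:shorten}, we use these equations to shorten any chosen long edge by a single longitudinal morph, without making any other edge long. We place the north pole just beyond one end of the edge. The long edges then act as sources in a monotone linear system. We switch off one source and use Euler's formula to show that no triangle collapses. A partition of unity turns this construction into a homotopy equivalence.

In Section~\ref{S:sink}, we apply the same equations to shortest-path triangulations and obtain a spectral characterization of sinkability. We then prove Conjectures 7.2, 7.3, and 7.4 of Erickson and Howard, as well as their Conjecture 7.5 for perturbations of the coordinates. We disprove their Conjecture~7.1 by constructing unsinkable triangulations with arbitrarily short edges.

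In Section~\ref{S:morph}, we assemble the morphs. If each of the two embeddings has a long edge, we compute a morph with $O(n)$ steps in polynomial time, and this number of steps is optimal. In the remaining cases, we reduce to shortest-path triangulations and invoke Cairns's theorem. We do not give an efficient algorithm for that shortest-path problem.

Our linear systems descend from the construction of Awartani and Henderson \cite{ah} and the linear program of Erickson and Howard \cite[Section 5]{eh}. The idea of reading weights from the current drawing and solving again with new boundary data comes from planar morphing \cite{fg,kleist}. Convexity of the set of drawings with a fixed projection is also the basis of earlier topological arguments \cite{ah,cerf19}.

\section{Background and Preliminary Results}
\label{S:background}

\subsection{Geodesic Embeddings}

From now on, $G$ is a simple planar graph with $n$ vertices. In a \EMPH{geodesic embedding} of $G$ on the unit sphere, each edge $e$ is a great-circular arc of length $|e|<2\pi$. We call $e$ \EMPH{short} if $|e|<\pi$ and \EMPH{long} otherwise. Let $X(G)$ be the space of all geodesic embeddings of $G$, with edges parametrized at constant speed and with the uniform metric. Let $\Short(G)$ be the subspace in which every edge is short. A \EMPH{morph} is a path in $X(G)$. Any geodesic drawing sufficiently close to an embedding is also an embedding.

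\begin{lemma}
\label{L:matching}
No two long edges share a vertex.
\end{lemma}

\begin{proof}
Two long edges incident to $a$ would both contain $-a$. That point would have to be a second common endpoint, but $G$ is simple.
\end{proof}

\begin{lemma}
\label{L:extend}
Every geodesic embedding $\Gamma$ extends, without subdividing its edges, to a geodesic embedding of a simple triangulation with $O(n)$ vertices, in which every new edge is short and has at least one new endpoint. If all edges of $\Gamma$ are short, every face of the extension lies in an open hemisphere.
\end{lemma}

\begin{proof}
Attach a thin triangle to each side of each edge, with its third vertex near the midpoint of the edge. Repeat once on the uncovered side of each new edge. Three orthogonal great circles in general position cut the rest of the sphere into pieces that project centrally to planar polygonal domains; triangulate these pieces. The cuts subdivide only outer sides of triangles from the second round. Those triangles are convex, so we can triangulate each from an interior point. Finally, if a new edge joins two vertices of $\Gamma$, split that edge and its two triangles at its midpoint. Distinct short arcs cannot have the same endpoints, so the resulting graph is simple.
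\end{proof}

We can of course leave any triangular face of $\Gamma$ empty in this construction.

\begin{lemma}
\label{L:count}
Let $W$ be a nonempty set of vertices in a simple triangulation $T$ of the sphere, with at least three vertices outside $W$. Then more than $2|W|$ faces of $T$ have a vertex in $W$.
\end{lemma}

\begin{proof}
Suppose $m$ vertices lie outside $W$, so that $T$ has $2m+2|W|-4$ faces. Add edges (not necessarily geodesic) to $T-W$ to obtain a triangulation with $2m-4$ faces. Every face of $T$ that misses $W$ is one of these. They cannot all be faces of $T$, since then they would leave no room for $W$. So at most $2m-5$ faces of $T$ miss $W$.
\end{proof}

\subsection{Cartography}

Choose antipodal poles $N$ and $S$, and take coordinates in which $N=(0,0,1)$. Every other point $x=(x_1,x_2,x_3)$ has a \EMPH{longitude} $\theta$ and a \EMPH{height} $x_3/\sqrt{x_1^2+x_2^2}$. A morph is \EMPH{longitudinal} if, for some choice of poles, every vertex keeps its longitude or stays at a pole. We also call such a morph a \EMPH{step}.

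An arc is \EMPH{vertical} if its great circle passes through the poles. Along any other arc, height is a \EMPH{sinusoid}, meaning a linear combination of $\cos\theta$ and $\sin\theta$. Such an arc is short if and only if its interval of longitudes has length less than $\pi$.

If a continuous function $z$ on $[0,\pi]$ is a sinusoid on each side of $\theta_1$, and its slope jumps by $J$ at $\theta_1$, then
\begin{equation}
\label{Eq:half}
z(0)+z(\pi) = J\sin\theta_1 .
\end{equation}
Now consider two points on opposite longitudes. The vertical arc that joins them through $S$ is short if and only if the sum of their heights is negative. The arc through $N$ is short if and only if the sum is positive.

\subsection{Bands}

A \EMPH{band} is the part of a geodesic triangulation between two cycles, its \EMPH{top} and its \EMPH{bottom}. We require that each cycle meets every longitude exactly once, that the top is nowhere south of the bottom, and that no edge of the band is vertical. The two cycles may touch.

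Following Erickson and Howard, we call the middle vertex of a face, in order of longitude, its \EMPH{apex}, and the opposite edge its \EMPH{base}. A face is a \EMPH{down-face} if its apex is south of its base, and an \EMPH{up-face} otherwise. Each vertex not on the top is the apex of exactly one down-face, and each vertex not on the bottom is the apex of exactly one up-face. The two edges at the apex are short; if one were long, the base would also be long, contradicting Lemma~\ref{L:matching}.

The \EMPH{thickness} $g_f(\theta)$ of a face $f$ is the difference in height between its northern and southern boundaries at longitude $\theta$, or zero if $f$ misses that longitude. Suppose $f$ has apex $i$ and base $jk$, where $\theta_j<\theta_i<\theta_k$. Then $g_f$ is continuous, and
\[
g_f(\theta)=\alpha_f(j)\sin(\theta-\theta_j) \ \text{ on } [\theta_j,\theta_i],
\qquad
g_f(\theta)=\alpha_f(k)\sin(\theta_k-\theta) \ \text{ on } [\theta_i,\theta_k],
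\]
for some positive numbers $\alpha_f(j)$ and $\alpha_f(k)$. These are the jumps in the slope of $g_f$ at $\theta_j$ and $\theta_k$. We set $\alpha_f(v)=0$ for every other vertex $v$. Let $-\kappa_f$ be the jump in slope at $\theta_i$. Continuity at $\theta_i$ gives
\begin{equation}
\label{Eq:kappa}
\kappa_f
= \alpha_f(j)\,\frac{\sin(\theta_k-\theta_j)}{\sin(\theta_k-\theta_i)}
= \alpha_f(k)\,\frac{\sin(\theta_k-\theta_j)}{\sin(\theta_i-\theta_j)} .
\end{equation}
In particular, \emph{$\kappa_f>0$ if the base of $f$ is short, and $\kappa_f\le 0$ if it is long}.

Let $t_i$ and $s_i$ be the jumps in the slopes of the top and the bottom at vertex $i$, or zero if $i$ is not on that cycle. Near longitude $\theta_i$, the faces containing $i$ fill the space between two curves. The upper curve is the top or the base of a down-face, and the lower curve is the bottom or the base of an up-face. Comparing jumps in slope gives the \EMPH{balance law}
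\begin{equation}
\label{Eq:balance}
\sum_f \alpha_f(i) \;-\sum_{\operatorname{apex}(f)=i}\kappa_f \;=\; t_i-s_i .
\end{equation}

\subsection{Restacking}

The height of any point on an edge of a band is the height of the bottom plus the total thickness of the faces south of that point. Suppose we choose a real factor $\mu_f$ for each face, and a new bottom $\tilde\beta(\theta)$ that is continuous and is a sinusoid along each bottom edge, with slope jumps $\tilde s_i$. To \EMPH{restack} the band, we give each point $x$ on an edge, at longitude $\theta$, the new height
\[
\tilde\beta(\theta)+\sum_{f \text{ south of } x}\mu_f\, g_f(\theta).
\]

\begin{lemma}
\label{L:restack}
Suppose that every vertex $i$ not on the top satisfies
\begin{equation}
\label{Eq:restack}
\sum_f \mu_f\,\alpha_f(i)\;-\sum_{\operatorname{apex}(f)=i}\mu_f\,\kappa_f \;+\;\tilde s_i = 0 .
\end{equation}
Then the new height along each edge is a sinusoid. At each top vertex, the left side of \eqref{Eq:restack} is the slope jump of the new top. If every $\mu_f$ is positive, restacking preserves the north-south order of all points of the edges on each longitude.
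\end{lemma}

\begin{proof}
A face enters or leaves the sum only where its thickness is zero. So the new height is continuous along each edge, and edges agree at shared vertices. In the interior of an edge, the slope can jump only at the longitude of a vertex $i$ strictly south of that edge. Such a vertex is not on the top, and near $\theta_i$ all faces containing $i$ are south of the edge. So $i$ contributes exactly the left side of \eqref{Eq:restack} to the jump, which is zero. The same calculation gives the jumps of the top. Finally, on any longitude, two consecutive points of the edges are separated by a face of positive thickness, and restacking multiplies that thickness by $\mu_f$.
\end{proof}

\section{Shortening}
\label{S:shorten}

\subsection{Poles and Shifts}

Fix an edge $e=ab$ of $G$. For any embedding $\Gamma\in X(G)$, let $\delta=\delta(\Gamma)$ be one third of the smallest of the following positive numbers: $2\pi-|e|$, the distances from $a$ to the other vertices, and the distances from $a$ to the edges not incident to $a$. This is a continuous function of $\Gamma$. Extend $e$ beyond $a$ by distance $\delta$, and take the end of this extension as the north pole~$N$.

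Suppose $|e|>\pi-\delta$. Then the south pole $S$ splits $e$ into two short arcs, and we may assume that $a$ has longitude $0$ and $b$ has longitude $\pi$. The north pole is not a vertex. If it lies on an edge, that edge is incident to $a$ and continues $e$ in a straight line.

A \EMPH{shift} is a real function $\zeta$ on $\Gamma-e$ that agrees on each edge with some linear function on $\Real^3$. Let $\Gamma^\zeta$ be the drawing obtained by moving each point $x$ of $\Gamma-e$ to the unit vector in direction $x+\zeta(x)N$, and then redrawing $e$ as the vertical arc from $a$ through $S$ to $b$. Longitudes do not change, and each new height is an affine function of $\zeta$. We call $\zeta$ \EMPH{admissible} if it preserves the strict north-south order of the points of $\Gamma-e$ on each longitude.

\begin{lemma}
\label{L:shift}
The admissible shifts form a convex set containing $0$. A shift $\zeta$ is admissible if and only if $\Gamma^{t\zeta}$ is a geodesic embedding for all $t\in[0,1]$. During this morph, no edge other than $e$ changes between short and long.
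\end{lemma}

\begin{proof}
Admissibility is a system of strict linear inequalities that $0$ satisfies. Each edge other than $e$ is moved by a linear map of its plane. This map is injective if the edge is not vertical. If the edge is vertical, the map preserves order along the edge if and only if it has positive determinant, in which case it fixes the direction of $N$. An injective linear map takes short arcs to short arcs and long arcs to long arcs. For an admissible shift, distinct points of $\Gamma-e$ remain distinct, and $a$ and $b$ remain the southernmost points of $\Gamma-e$ on their longitudes, so the redrawn edge $e$ meets nothing else. Conversely, if every $\Gamma^{t\zeta}$ is an embedding, no two points can exchange places along a longitude.
\end{proof}

Because $[0,1]$ is compact, Lemma~\ref{L:shift} implies that admissibility is preserved by small changes to both $\Gamma$ and $\zeta$.

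\subsection{Shortening One Edge}

\begin{lemma}
\label{L:key}
If $e$ is long in $\Gamma$, there is an admissible shift $\zeta$ such that $e$ is short in $\Gamma^\zeta$.
\end{lemma}

\begin{proof}
We first enclose $\Gamma$ in a band. If $N$ lies on an edge of $\Gamma$, call that edge $aa'$. Lemma~\ref{L:matching} implies that $aa'$ is short, and $a'\ne b$ because $G$ is simple. Otherwise, we add a new vertex $a'$ just beyond $N$, together with the short edge $aa'$ through $N$. Either way, $a'$ has longitude $\pi$.

Choose points $c$ and $d$ very close to $S$, on opposite sides of the great circle through $e$, and join both to $a$ and $b$ by short edges. Similarly, choose $c'$ and $d'$ very close to $N$, on opposite sides of that circle, and join both to $a$ and $a'$. We obtain four thin empty triangles $acb$, $adb$, $ac'a'$, and $ad'a'$. We call these the \emph{polar} faces, and we declare their apexes to be $c$, $d$, $c'$, and $d'$.

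Temporarily delete all vertical edges except $e$ and $aa'$. Each deleted edge avoids the poles, so it lies within a single longitude. Extend the remaining embedding to a triangulation $T$ by Lemma~\ref{L:extend}, leaving the polar faces empty. Perturb the vertices added by that lemma so that none of the added edges is vertical. The non-polar faces of $T$ now form a band, with top $ac'a'd'$ and bottom $acbd$. Because $aa'$ is short and $e$ is long, equation \eqref{Eq:half} implies
\[
t_{c'},\,t_{d'}>0 \qquad\text{and}\qquad s_c,\,s_d\ge 0 .
\]

Next we set up a linear system. Let $I$ be the set of all vertices of $T$ except $a$, $a'$, and~$b$. Every vertex of $I$ is the apex of exactly two faces of $T$. Call a face of the band \emph{free} if its base is short and its apex is in $I$, and \emph{frozen} otherwise. For all $i,j\in I$, define
\begin{gather*}
\varphi_i = t_i+\sum_{\substack{f\text{ free}\\ \operatorname{apex}(f)=i}}\kappa_f,
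\qquad\qquad
\alpha_{ji} = \sum_{\substack{f\text{ free}\\ \operatorname{apex}(f)=j}}\alpha_f(i),
\\[1ex]
\sigma_i = \sum_{f\text{ frozen}}\alpha_f(i)\;-\sum_{\substack{f\text{ frozen}\\ \operatorname{apex}(f)=i}}\kappa_f .
\end{gather*}
A frozen face whose apex is in $I$ has a long base, so $\kappa_f\le0$. Thus, every term contributing to these three quantities is nonnegative. The balance law \eqref{Eq:balance} becomes
\begin{equation}
\label{Eq:old}
\varphi_i=\sum_{j\in I}\alpha_{ji}+\sigma_i+s_i \qquad\text{for all } i\in I .
\end{equation}
Each vertex $i\in I$ lies on at least three faces, so it is an endpoint of the base of some face, which cannot be polar. It follows that $\varphi_i>0$. We drop the terms $s_i$ and consider the system
\begin{equation}
\label{Eq:new}
\varphi_i\,\mu_i=\sum_{j\in I}\alpha_{ji}\,\mu_j+\sigma_i \qquad\text{for all } i\in I .
\end{equation}
By \eqref{Eq:old}, the monotone continuous map $\mu\mapsto\big((\sum_j\alpha_{ji}\mu_j+\sigma_i)/\varphi_i\big)_{i\in I}$ sends the cube $[0,1]^I$ into itself. Its iterates starting from $0$ converge to a nonnegative solution of \eqref{Eq:new}.

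We claim that \emph{every nonnegative solution is strictly positive}. Let $W=\{i\in I\mid \mu_i=0\}$, and let $f$ be any face of $T$ with a vertex $i\in W$. If $i$ is not the apex of $f$, then $f$ is a face of the band and $\alpha_f(i)>0$. The right side of \eqref{Eq:new} vanishes at $i$, so $f$ must be free, and its apex must lie in $W$. Thus, every face with a vertex in $W$ has its apex in $W$, and there are at most $2|W|$ such faces. Because $a,a',b\notin W$, Lemma~\ref{L:count} implies that $W$ is empty.

The claim also implies that \eqref{Eq:new} is non-singular. Otherwise, we could move from a positive solution along a line of solutions until some coordinate first reached zero.

Now we restack. Set $\mu_f=\mu_{\operatorname{apex}(f)}$ for each free face and $\mu_f=1$ for each frozen face. Take the new bottom to be $\tilde\beta(\theta)=\lambda\,|\sin\theta|$, so that $\tilde s_c=\tilde s_d=0$ and $\tilde s_b=2\lambda$, and choose $\lambda$ so that \eqref{Eq:restack} holds at $b$. At every other vertex not on the top, \eqref{Eq:restack} is exactly \eqref{Eq:new}. No equation is needed at $a$, because $a$ lies on the top.

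By Lemma~\ref{L:restack}, the restacked edges are geodesics, and they appear in the same order as before on every longitude. By \eqref{Eq:new}, the new top has slope jump $\mu_{c'}t_{c'}>0$ at $c'$. So by \eqref{Eq:half}, the vertical arc from $a$ through $N$ to $a'$ is still short. The endpoints of each deleted vertical edge keep their order, and no other edge of $\Gamma$ passes between them. Thus, the new heights of the vertices and the non-vertical edges of $\Gamma$, extended linearly over the vertical edges of $\Gamma-e$, define an admissible shift.

After this shift, $a$ and $b$ both have height $0$, so $e$ is exactly a semicircle. All other edges at $b$ are short, so we can change the value of the shift at $b$ without changing it at any other vertex. Decreasing that value slightly keeps the shift admissible and makes $e$ short.
\end{proof}

\subsection{Shortening Every Embedding at Once}

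\begin{theorem}
\label{T:homotopy}
For every simple planar graph $G$, the inclusion $\Short(G)\hookrightarrow X(G)$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Fix an edge $e=ab$, and let $Y\subset X(G)$ be the closed set of embeddings in which $e$ is long. Call a shift of $\Gamma$ \emph{good} if it is admissible and $e$ is short in $\Gamma^\zeta$. The second condition says that the new heights of $a$ and $b$ have negative sum. So the good shifts of any embedding form a convex set, which contains $0$ if $e$ is already short.

Let $\Gamma_0\in Y$, and let $M$ be its set of long edges other than $e$. By Lemma~\ref{L:matching}, $M$ is a matching. For every $\Gamma$ near $\Gamma_0$, we have $|e|>\pi-\delta(\Gamma)$, and all edges outside $M\cup\{e\}$ are short. We can specify a shift of $\Gamma$ by choosing arbitrary values at one endpoint and the midpoint of each edge in $M$, and at each vertex not covered by $M$. Lemma~\ref{L:key} provides a good shift of $\Gamma_0$. Keeping its values at these points fixed gives a continuous family of shifts, all of which are good on some open neighborhood of $\Gamma_0$.

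These neighborhoods, together with $X(G)\setminus Y$, cover the metric space $X(G)$. Assign the zero shift to $X(G)\setminus Y$, and combine the local families using a subordinate partition of unity. We obtain a shift $\zeta_\Gamma$ that depends continuously on $\Gamma$ and vanishes wherever the poles have not been defined. By convexity, $\zeta_\Gamma$ is good wherever they have. Thus,
\[
H^e_t(\Gamma)=\Gamma^{\,t\zeta_\Gamma}
\]
is a homotopy of $X(G)$ that starts at the identity and ends with $e$ short. If $e$ is short in $\Gamma$, it stays short for all $t$, again by convexity. By Lemma~\ref{L:shift}, every other short edge also stays short.

Apply the homotopies $H^e$ one after another, for all edges $e$. The resulting homotopy starts at the identity, ends at a map from $X(G)$ into $\Short(G)$, and maps $\Short(G)$ into itself at all times. The final map is therefore a homotopy inverse of the inclusion.
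\end{proof}

Call a shortest-path triangulation \emph{full} if each face lies in an open hemisphere. Cerf's preprint \cite{cerf26} asserts that the space of full embeddings of any simple triangulation, with a given orientation, is homeomorphic to $SO(3)\times\Real^{2n-3}$. The following corollary is our only use of that statement.

\begin{corollary}
Assume Cerf's theorem. For every maximal planar graph $G$ with $n\ge4$ vertices, the space of all geodesic embeddings of $G$ with a given orientation is homotopy equivalent to $SO(3)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:homotopy}, it suffices to consider embeddings with short edges. Form $G^+$ by adding a vertex of degree $3$ inside each face of $G$. To extend a short embedding of $G$ to a full embedding of $G^+$, we must place the new vertex of each counterclockwise face $ijk$ at a point $v$ where $\det(v,i,j)$, $\det(v,j,k)$, and $\det(v,k,i)$ are all positive. This set is open, convex, and nonempty: it is the interior of the face if the face has area at most $2\pi$, and the interior of the antipodal image of its complement otherwise. A partition of unity gives a continuous choice of these points, and convexity shows that forgetting them is a homotopy equivalence. Now apply Cerf's theorem to $G^+$.
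\end{proof}

\section{Sinking and Floating}
\label{S:sink}

\subsection{Characterization}

In this section all edges are short, so a band is determined by the longitudes of its vertices and their vector $z$ of heights. We define two nonnegative matrices $A$ and $B$, with rows and columns indexed by the vertices. If $f$ is a down-face with apex $i$, let $A_{ij}=\alpha_f(j)/\kappa_f$ for all~$j$; the rows of top vertices are zero. Define $B$ in the same way from the up-faces; the rows of bottom vertices are zero.

By \eqref{Eq:kappa}, these matrices depend only on the longitudes. Moreover, $(Az)_i$ is the height of the edge directly north of $i$, and $(Bz)_i$ is the height of the edge directly south of $i$. Call a vector $z$ \EMPH{valid} if
\[
z_i<(Az)_i \ \text{ for all $i$ not on the top,}
\qquad
z_i>(Bz)_i \ \text{ for all $i$ not on the bottom.}
\]
Valid vectors are precisely those that keep the edges in the same order on every longitude. They form an open convex cone, so any two are connected by a longitudinal morph \cite[Lemma~2.1]{eh}. Adding a sinusoid to all heights preserves validity. The band is \EMPH{sinkable} if some valid vector is negative, and \EMPH{floatable} if some valid vector is positive. We write $\rho$ for spectral radius; see Berman and Plemmons \cite{bp} for the standard facts about nonnegative matrices that we use.

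\begin{theorem}
\label{T:dual}
For every band with short edges, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item The band is sinkable.
\item $\rho(A)<1$.
\item The band is floatable.
\item $\rho(B)<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $z$ is valid and negative, then $w=-z$ is positive and $Aw<w$ in every coordinate. Thus, (a) implies (b).

Now suppose $\rho(A)<1$. Let $\tilde\beta$ be the bottom redrawn with every vertex at height $1$. This function is positive, and each of its edges bulges northward, so its vector $\tilde s$ of slope jumps is nonnegative. Let $x=\sum_{m\ge0}(A^{\top})^m\tilde s$, so that $x\ge0$ and $x=A^{\top}x+\tilde s$. Set $\mu_f=x_i/\kappa_f$ for each down-face $f$ with apex $i$, and set $\mu_f=0$ for each up-face. The left side of \eqref{Eq:restack} is then $(A^{\top}x)_i-x_i+\tilde s_i=0$. Restacking gives a positive vector of heights that satisfies the validity inequalities weakly. Adding a small positive multiple of the original heights makes it valid. Thus, (b) implies (c).

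Reflecting across the equator exchanges $A$ and $B$, so the same arguments show that (c) implies (d) and that (d) implies (a).
\end{proof}

The following special case is a version of Awartani and Henderson's theorem on triangulations with a seam \cite{ah}.

\begin{corollary}
\label{C:pinch}
If the top and bottom of a band with short edges share a vertex, the band is sinkable.
\end{corollary}

\begin{proof}
No edge crosses the longitude of the shared vertex. After cutting along that longitude, the faces are interior-disjoint $\theta$-monotone regions in a strip, so they can be linearly ordered consistently with their north-south order on every longitude \cite{gy}. If $B_{ij}>0$ and $j$ is not on the bottom, the up-face with apex $j$ comes later in this order than the up-face with apex $i$. Thus, $B$ is nilpotent.
\end{proof}

\subsection{Consequences}

Let $\Gamma$ be a shortest-path triangulation with no vertical edges. Like Erickson and Howard, we assume that the poles lie in different faces. (Otherwise, $\Gamma$ lies on one side of a vertical plane, and adding a suitable sinusoid sinks or floats it.) The non-polar faces form a band, and $\Gamma$ is sinkable or floatable exactly when this band is.

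Erickson and Howard test sinkability by solving a linear system \cite[Theorem~5.3]{eh}, which fixes the north face and makes every down-face degenerate. Up to scaling rows and columns, the matrix of their system is $I-A$. Thus, Theorem~\ref{T:dual} immediately proves their Conjectures 7.3 and 7.4.

\begin{corollary}
$\Gamma$ is sinkable if and only if it is floatable. If $I-A$ is singular, then $\Gamma$ is not sinkable.
\end{corollary}

The next corollary is their Conjecture 7.2.

\begin{corollary}
If some great circle $C$ crosses no edge of $\Gamma$, then $\Gamma$ is sinkable.
\end{corollary}

\begin{proof}
If $C$ meets the interior of a face, that face contains a closed hemisphere, and $\Gamma$ lies in an open hemisphere whose boundary we can choose to avoid the poles. After we subtract a sinusoid, all heights have the same sign, so $\Gamma$ is sinkable by Theorem~\ref{T:dual}.

Otherwise, $C$ is a cycle of edges, and after we subtract a sinusoid, $C$ is the equator. It splits the band into two bands. Raising the northern band slightly floats it, and lowering the southern band slightly sinks it. So the matrices $A$ of both bands have spectral radius less than~$1$. The matrix $A$ of $\Gamma$ is block triangular, and its two diagonal blocks are principal submatrices of these two matrices.
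\end{proof}

Their Conjecture 7.5 proposes two ways to make the system non-singular, by a random rotation or by a random perturbation of coordinates. We prove it for the second.

\begin{corollary}
After a small random perturbation of the first two coordinates of the vertices of~$\Gamma$, the matrix $I-A$ is non-singular with probability $1$.
\end{corollary}

\begin{proof}
We first show that the rows of $I-A$ indexed by non-top vertices are independent. Suppose $x=A^{\top}x$, where $x$ is zero on the top. Restack with $\tilde\beta=0$, with $\mu_f=x_i/\kappa_f$ for each down-face $f$ with apex $i$, and with $\mu_f=0$ for each up-face. The new heights $z$ satisfy $(Az-z)_i=x_i\,g_f(\theta_i)/\kappa_f$. Thus, $0=x^{\top}(A-I)z=\sum_i x_i^2\,g_f(\theta_i)/\kappa_f$, which implies $x=0$.

Consider the directed graph with an arc $i\to j$ whenever $A_{ij}>0$. The independent rows above annihilate the two-dimensional space of sinusoids, so every nonempty set $W$ of non-top vertices has at least two out-neighbors outside $W$. By Menger's theorem, the endpoints of the base of any down-face are joined to the top by two disjoint directed paths.

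Let $u_i\in\Real^2$ denote the first two coordinates of vertex $i$. A down-face with apex $i$ and base $jk$ contributes the equation
\[
\det(u_j,u_k)\,z_i+\det(u_k,u_i)\,z_j+\det(u_i,u_j)\,z_k=0 .
\]
The determinant of the system is a polynomial in $u$, so it suffices to find one $u$ where it is nonzero. Choose a weight $q_i\in(0,1)$ for each down-face, keep the three top vertices fixed, and solve the equations $u_i=q_iu_j+(1-q_i)u_k$. These equations are non-singular, because every vertex has a directed path to the top. Each $\det(u_j,u_k)$ is a rational function of $q$. It is not identically zero, because pushing the weights toward $0$ or $1$ along two disjoint paths moves $u_j$ and $u_k$ toward two different top vertices. So for generic $q$, all these determinants are nonzero. The equation for each down-face is then a nonzero multiple of $z_i=q_iz_j+(1-q_i)z_k$, so the system is non-singular.
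\end{proof}

Erickson and Howard also ask for an efficient algorithm to search over all rotations.

\begin{corollary}
Given a shortest-path triangulation with rational homogeneous coordinates, we can either find a sinkable rotation or report that none exists, in polynomial time.
\end{corollary}

\begin{proof}
The set of north poles $p$ for which the triangulation is sinkable is open, so it suffices to search the $O(n^2)$ open cells of the arrangement of great circles through the edges. The down-faces are the same throughout each cell. Up to diagonal similarity, the nonzero entries of $A$ have the form $\det(p,i,k)/\det(p,j,k)$, with denominators of constant sign. We have $\rho(A)<1$ if and only if all leading principal minors of $I-A$ are positive \cite{bp}. These are $O(n)$ polynomial inequalities of degree $O(n)$ in the three coordinates of $p$, which can be solved in polynomial time~\cite{bpr}.
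\end{proof}

\subsection{Unsinkable with Short Edges}

Conjecture 7.1 of Erickson and Howard states that every triangulation whose edges have length at most $\pi/2$ is sinkable. In fact, no bound on edge length suffices.

\begin{theorem}
For every $\varepsilon>0$, there is an unsinkable triangulation in which every edge is shorter than $\varepsilon$.
\end{theorem}

\begin{proof}
Fix a large integer $m$, and let $\gamma=2\pi/(3m)$. Let $h=2\pi/M$, where the integer $M$ is sufficiently large in terms of $m$. For all $0\le r\le m$ and $s\in\mathbb{Z}/M$, place a vertex $(r,s)$ at longitude $r\gamma+(s-r/2)h$. Join $(r,s)$ to each of $(r+1,s)$, $(r+1,s+1)$, and $(r+2,s+1)$ that exists, and join consecutive vertices within row $0$ and within row $m$. If we use $r$ as the second coordinate, this is a sheared triangular lattice on a cylinder, with bottom row $0$ and top row $m$.

For any vector $w$ that depends only on the row, equation \eqref{Eq:kappa} gives
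\begin{align*}
(Aw)_r&=\frac{\sin(\gamma-h/2)\,w_{r-1}+\sin(\gamma+h/2)\,w_{r+1}}{\sin2\gamma}\qquad\text{for } 0<r<m,\\
(Aw)_0&=\frac{\sin(\gamma-h/2)\,w_0+\sin(h)\,w_1}{\sin(\gamma+h/2)} .
\end{align*}
In particular, $(Aw)_0>w_0$ if and only if $w_1\cos(h/2)>w_0\cos\gamma$.

Give row $r$ the height $z_r=\sin\psi_r$, where $\psi_r=(r-m/2)\gamma\in[-\pi/3,\pi/3]$. For $0<r<m$, we have $(Az)_r=\sin(\psi_r+h/2)>z_r$. Because $z_1-z_0\cos\gamma=\cos\psi_0\sin\gamma>0$, we also have $(Az)_0>z_0$ when $h$ is small. The inequalities for $B$ follow from the half-turn symmetry that exchanges rows $r$ and $m-r$. So $z$ is valid, and we obtain an embedded band whose edges have length at most $4\gamma$.

Now let $w_r=\cos(r\pi/2m)$, so that $w_m=0$ and all other entries are positive. For $0<r<m$, as $h\to0$, the value $(Aw)_r$ approaches $w_r\cos(\pi/2m)/\cos\gamma$, which exceeds $w_r$ because $\pi/2m<\gamma$. For the same reason, $(Aw)_0>w_0$ when $h$ is small. Thus, $\rho(A)>1$, and the band is not sinkable. This strict inequality survives a small perturbation into general position. To finish, we fill both polar caps with small triangles.
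\end{proof}

\section{Morphing}
\label{S:morph}

\subsection{Counting Steps}

Running times in this section refer to the real RAM with square roots. (The distance $\delta$ in Lemma~\ref{L:key} can be replaced by any smaller positive number, so no trigonometry is needed.)

\begin{theorem}
\label{T:steps}
Let $\Gamma$ be a geodesic embedding with $k\ge1$ long edges. In polynomial time, we can compute $k$ steps that make every edge short, or at most $k+1$ steps that move $\Gamma$ into an open hemisphere. If all $k$ edges are longer than $\pi$, at least $k/2$ steps are necessary for either task.
\end{theorem}

\begin{proof}
Each application of Lemma~\ref{L:key} takes one step, removes one long edge, and creates none. We compute it by building a triangulation with $O(n)$ vertices and solving the non-singular system \eqref{Eq:new}.

To reach a hemisphere, we stop after $k-1$ steps, when a single long edge $e=ab$ remains. If another edge continues $e$ in a straight line through $a$, we spend one step moving the far endpoint of that edge slightly to one side. Now build the band from the proof of Lemma~\ref{L:key}. The edge $aa'$ does not belong to $G$, so we can ignore it. All edges of the band are short, and its top and bottom share the vertex $a$. By Corollary~\ref{C:pinch}, the band has a valid negative vector of heights, which the proof of Theorem~\ref{T:dual} computes by solving a linear system. These heights define an admissible shift that moves every edge, including $e$, below the equator.

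For the lower bound, suppose an edge is longer than $\pi$ at the start of a step, but not at the end. At some moment its endpoints are antipodal, so they lie on opposite longitudes throughout the step. At the start, therefore, the edge is vertical and contains a pole in its interior. At most two edges can do so.
\end{proof}

\subsection{Assembling the Morph}

We use three known results.
\begin{itemize}
\item Any two full embeddings of a simple triangulation with the same orientation are connected by a morph \cite{cairns-sphere}.
\item Every simple triangulation is the graph of a convex polytope, which can be computed in polynomial time \cite{dg}. The central projection of a convex polytope from an interior point is sinkable for every generic choice of poles \cite[Section~2.4]{eh}.
\item Any two isotopic straight-line embeddings of a planar graph in the plane are connected by $O(n)$ morphs, computable in polynomial time, in each of which all vertices move along parallel lines \cite{alamdari}. Central projection onto the southern hemisphere turns each of these into a step whose poles lie on the equator.
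\end{itemize}

\begin{theorem}
\label{T:morph}
Any two isotopic geodesic embeddings of a simple planar graph on the sphere are connected by a morph. If each embedding has at least one long edge, we can compute a morph consisting of $O(1)$ rotations and $O(n)$ steps in polynomial time. In the worst case, $\Omega(n)$ steps are necessary.
\end{theorem}

\begin{proof}
Let $\Gamma_0$ and $\Gamma_1$ be the two embeddings, and choose a face $F$ of $\Gamma_0$ together with the corresponding face of $\Gamma_1$. It suffices to morph each embedding into the southern hemisphere so that $F$ contains the north pole. The two results then project to isotopic straight-line embeddings in the plane, and we can join them by a planar morph.

Let $\Gamma$ be either embedding. By Theorem~\ref{T:steps}, we can morph $\Gamma$ until all its edges are short. We then extend it to a full triangulation $T$ by Lemma~\ref{L:extend}. Let $P$ be the central projection of a convex polytope with the same graph and orientation as $T$. Cairns's theorem provides a morph from $T$ to $P$. Rotate $P$ so that the north pole lies in a triangle inside $F$, and sink it. Restricting this morph to $G$ proves the first statement.

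If $\Gamma$ has a long edge, we can avoid Cairns's theorem. Lemma~\ref{L:matching} implies that $k\le n/2$, so by Theorem~\ref{T:steps}, one rotation and at most $n/2+1$ steps move $\Gamma$ into the southern hemisphere. Extend the corresponding plane embedding to a straight-line triangulation $T$ with $O(n)$ vertices and a triangular outer face, and define $P$ from $T$ as before. Rotate $P$ so that this outer triangle contains the north pole, and sink it to obtain a plane triangulation $P'$ isotopic to $T$. We reach $P$ from $T$ by a planar morph to $P'$, followed by the reverse of the sinking step. Then we continue as above.

For the lower bound, let $G$ be a matching with $n/2$ edges. Section~\ref{SS:examples} describes an embedding in which every edge is longer than $\pi$. Shrinking all edges but one gives an isotopic embedding with a single long edge. By the proof of Theorem~\ref{T:steps}, any morph between these embeddings requires at least $(n-2)/4$ steps.
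\end{proof}

The same proof shows that any polynomial-time algorithm for morphing full triangulations yields a polynomial-time algorithm for arbitrary geodesic embeddings of arbitrary simple planar graphs.

\section{Open Problems}

Our results leave several questions. Theorem~\ref{T:steps} determines the number of steps needed to remove $k$ long edges only up to a factor of $2$. Can both poles be used at once, so that roughly $k/2$ steps always suffice?

Our algorithms repeatedly solve linear systems and introduce thin auxiliary triangles, and we have not bounded the precision they require. Can long edges be removed using coordinates with polynomially many bits?

The space $X(G)$ is a manifold of dimension $2n$. Is it homeomorphic to $\Short(G)$, rather than merely homotopy equivalent?

Finally, the example in Section~\ref{SS:examples} shows that Theorem~\ref{T:morph} fails for multigraphs. Which multigraphs have isotopic geodesic embeddings that cannot be morphed into each other, and can such pairs be recognized efficiently?

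\begin{thebibliography}{99}
\small

\bibitem{alamdari}
S.~Alamdari, P.~Angelini, F.~Barrera-Cruz, T.~M. Chan, G.~Da~Lozzo, G.~Di~Battista, F.~Frati, P.~Haxell, A.~Lubiw, M.~Patrignani, V.~Roselli, S.~Singla, and B.~T. Wilkinson.
How to morph planar graph drawings.
\emph{SIAM J. Comput.} 46(2):824--852, 2017.

\bibitem{ah}
M.~Awartani and D.~W. Henderson.
Spaces of geodesic triangulations of the sphere.
\emph{Trans. Amer. Math. Soc.} 304(2):721--732, 1987.

\bibitem{bpr}
S.~Basu, R.~Pollack, and M.-F. Roy.
\emph{Algorithms in Real Algebraic Geometry}, 2nd edition. Springer, 2006.

\bibitem{bp}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative Matrices in the Mathematical Sciences}. SIAM, 1994.

\bibitem{cairns-plane}
S.~S. Cairns.
Deformations of plane rectilinear complexes.
\emph{Amer. Math. Monthly} 51(5):247--252, 1944.

\bibitem{cairns-sphere}
S.~S. Cairns.
Isotopic deformations of geodesic complexes on the 2-sphere and on the plane.
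\emph{Ann. Math.} 45(2):207--217, 1944.

\bibitem{cerf19}
J.~Cerf.
About the Bloch--Connelly--Henderson theorem on the simplexwise linear homeomorphisms of a convex 2-disk.
Preprint, 2019.

\bibitem{cerf26}
J.~Cerf.
A proof of Cairns' conjecture about geodesic triangulations of the 2-sphere.
Preprint, 2026. arXiv:2609.10586.

\bibitem{celp}
E.~W. Chambers, J.~Erickson, P.~Lin, and S.~Parsa.
How to morph graphs on the torus.
\emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2021. arXiv:2007.07927.

\bibitem{chhs}
R.~Connelly, D.~W. Henderson, C.-W. Ho, and M.~Starbird.
On the problems related to linear homeomorphisms, embeddings, and isotopies.
\emph{Continua, Decompositions, Manifolds}, 229--239. Univ. Texas Press, 1983.

\bibitem{dg}
G.~Das and M.~T. Goodrich.
On the complexity of optimization problems for 3-dimensional convex polyhedra and decision trees.
\emph{Comput. Geom.} 8(3):123--137, 1997.

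\bibitem{eh}
J.~Erickson and C.~Howard.
Shelling and sinking graphs on the sphere.
\emph{Proc. 41st Int. Symp. Comput. Geom.}, 2025. Numbering refers to the full version, arXiv:2504.05098.

\bibitem{fg}
M.~S. Floater and C.~Gotsman.
How to morph tilings injectively.
\emph{J. Comput. Appl. Math.} 101:117--129, 1999.

\bibitem{gy}
L.~J. Guibas and F.~F. Yao.
On translating a set of rectangles.
\emph{Proc. 12th ACM Symp. Theory Comput.}, 154--160, 1980.

\bibitem{kleist}
L.~Kleist, B.~Klemz, A.~Lubiw, L.~Schlipf, F.~Staals, and D.~Strash.
Convexity-increasing morphs of planar graphs.
\emph{Comput. Geom.} 84:69--88, 2019.

\bibitem{kl}
S.~G. Kobourov and M.~Landis.
Morphing planar graphs in spherical space.
\emph{J. Graph Algorithms Appl.} 12(1):113--127, 2008.

\bibitem{luoluo}
Y.~Luo and Y.~Luo.
Morphing graphs on hyperbolic surfaces.
Preprint, 2026. arXiv:2607.21469.

\bibitem{lwz}
Y.~Luo, T.~Wu, and X.~Zhu.
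The deformation space of geodesic triangulations and generalized Tutte's embedding theorem.
\emph{Geom. Topol.} 27(8):3361--3385, 2023.

\bibitem{panina}
G.~Panina.
Isotopy problems for saddle surfaces.
\emph{European J. Combin.} 31(4):1160--1170, 2010.

\bibitem{thomassen}
C.~Thomassen.
Deformations of plane graphs.
\emph{J. Combin. Theory Ser. B} 34(3):244--257, 1983.

\end{thebibliography}

\end{document}
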